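\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[section]{algorithm}
\usepackage[noend]{algorithmic}
\floatname{algorithm}{Procedure}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\Ct}{\ensuremath{\mathrm{C}^2}}
\newcommand{\FOnav}{\ensuremath{\mathrm{FO}^2[\tau_{nav}]}}
\newcommand{\FObin}{\ensuremath{\mathrm{FO}^2[\tau_{nav},\tau_{com}]}}
\newcommand{\Cnav}{\ensuremath{\mathrm{C}^2[\tau_{nav}]}}
\newcommand{\ExpSpace}{\textnormal{\textsc{ExpSpace}}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cnt}[3]{\langle #1,\,#2,\,#3\rangle}
\newcommand{\tchild}{\theta_{\downarrow}}
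\newcommand{\tdesc}{\theta_{\downarrow\downarrow}}
\newcommand{\tpar}{\theta_{\uparrow}}
\newcommand{\tanc}{\theta_{\uparrow\uparrow}}
\newcommand{\tfree}{\theta_{\not\sim}}

\begin{document}
\title{Trading Binary Relations for Counting\\ in Two-Variable Logic on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bednarczyk, Charatonik and Kiero\'nski proved that satisfiability of
two-variable logic over finite trees stays \ExpSpace-complete when the
logic is given either uninterpreted binary relations or counting
quantifiers. We give one short proof of both results. A colouring
argument, which leaves the tree untouched, replaces the binary relations
by constraints on the numbers of nodes with given labels. Such
constraints are then solved by a depth-first search for a run of a tree
automaton.
\end{abstract}

\section{Introduction}

\paragraph*{Two-variable logics on trees}
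Satisfiability of the two-variable fragment of first-order logic, \FOt,
is \textsc{NExpTime}-complete over arbitrary structures~\cite{GKV} and
over words~\cite{EVW}. Over finite trees, with unary predicates and the
child, descendant and two sibling relations, it is
\ExpSpace-complete~\cite{Benaim,CKM}. Bednarczyk, Charatonik and
Kiero\'nski~\cite{BCK} showed that this bound survives the addition of
uninterpreted binary relations, and also the addition of counting
quantifiers.

Their proofs, the only ones we know of, treat the two extensions
separately. For each of them a model is cut down once to bound its depth
and once to bound its degree, and an alternating algorithm searches for
the result. Binary relations cause most of the work. The witnesses lost
in a cut have to be restored, which takes seven cases for depth and four
for degree. Witnesses on other branches then have to be moved into a
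small common set, and the algorithm has to keep track of the $2$-types
promised to every ancestor.

Uninterpreted binary relations are an obstacle over other structures too.
Toru\'nczyk and Zeume~\cite[Prop.~5.11]{TZ} eliminate them by a
translation which, as noted in~\cite{BKS}, is doubly exponential. Recent
work on linear orders~\cite{BKS} and on successor relations~\cite{JMW}
redirects distant witnesses into a small set, in the manner of~\cite{GKV}
and~\cite{BCK}.

\paragraph*{Our contribution}
We reprove both \ExpSpace-completeness theorems of~\cite{BCK}, for the
full navigational signature and with numbers written in binary. Both
logics are translated, at a singly exponential cost, into one labelling
problem, which we solve in polynomial space.

The main step is the translation of binary relations. Each node lists
the witnesses it needs, and counting checks that enough candidates exist.
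The only danger is that two nodes choose each other and disagree about
their connection. A colouring rules this out, whichever candidates they
choose (Lemma~\ref{l:colour}). For the labelling problem we write down an
automaton first and shorten its runs afterwards, so cutting needs no case
analysis. There is no repair of witnesses, no common set of witnesses,
no bound on the degree, and only one algorithm.

Several ingredients are borrowed. Separating elements two steps apart and
recording their outgoing $2$-types are ideas from Pratt-Hartmann's
chromatic structures and star-types~\cite{PH}; a similar colouring is
applied to successor edges in~\cite{JMW}. Lemma~\ref{l:colour} is a
version, for labelled arcs, of the passage from $2$-dipath colourings to
oriented colourings due to MacGillivray, Raspaud and Swarts
(see~\cite{CS}). The states of our automaton are a trimmed form of the
reduced types of~\cite{BCK}, and their monotonicity along paths goes back
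to~\cite{CKM}. Children are guessed one at a time in~\cite{BC}.

Only two results are used without proof. One is Savitch's theorem that
nondeterministic polynomial space equals polynomial
space~\cite{Savitch}. The other is the lower bound, which we inherit just
as~\cite{BCK} does: satisfiability over finite trees is \ExpSpace-hard
already for \FOt{} with only unary and navigational
symbols~\cite[Thm.~3.8]{Benaim} (see~\cite[App.~A]{BKS} for a minor
correction to the underlying encoding).

\section{Preliminaries}

\subsection{Logics, trees and types}

A signature consists of a set $\tau_0$ of unary symbols, the navigational
symbols
$\tau_{nav}=\{{\downarrow},{\downarrow^+},{\rightarrow},{\rightarrow^+}\}$,
and a set $\tau_{com}$ of \emph{common} binary symbols. A \emph{frame} is
a finite, non-empty, ordered, unranked tree, in which $\downarrow$ is the
child relation, $\rightarrow$ is the next-sibling relation, and
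$\downarrow^+$, $\rightarrow^+$ are their transitive closures. A
\emph{tree} is a frame with an arbitrary interpretation of the remaining
symbols. The logic \FObin{} is first-order logic with equality and the
variables $x,y$ only. The logic \Cnav{} has no common symbols, but has in
addition the quantifiers $\exists^{\ge n}$ and $\exists^{\le n}$, with
$n$ in binary. \emph{Exponential} always means $2^{p(|\phi|)}$ for a
polynomial~$p$.

Seen from a node $v$, every node $w$ has exactly one \emph{position}
$\pos(v,w)$:
\begin{itemize}\itemsep0pt
\item $\tchild$ if $w$ is a child of $v$, and $\tdesc$ if it is any other
  descendant;
\item $\tpar$ if $w$ is the parent of $v$, and $\tanc$ if it is any other
  ancestor;
\item $\theta_0$ if $w=v$, and $\theta_s$ (resp.\ $\theta_{-s}$) if $w$ is
  the sibling $s\ge1$ places to the right (resp.\ left) of $v$, where we
  identify $\theta_s=\theta_2$ and $\theta_{-s}=\theta_{-2}$ for all
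  $s\ge2$;
\item $\tfree$, the \emph{free} position, otherwise.
\end{itemize}
Ancestors and descendants are always proper. We write $\Theta$ for the
set of these ten positions. The position of a pair determines its
navigational and equality atoms.

A \emph{$1$-type} assigns truth values to the atoms $P(x)$ and $R(x,x)$,
for $P\in\tau_0$ and $R\in\tau_{com}$. A \emph{$2$-type} $\beta$ consists
of an \emph{outline} $(\alpha,\theta,\alpha')$, which gives the $1$-type
of $x$, the position of $y$ and the $1$-type of $y$, together with truth
values for $R(x,y)$ and $R(y,x)$, $R\in\tau_{com}$. These values are
arbitrary, except that for $\theta=\theta_0$ we require $\alpha=\alpha'$
and read them from $\alpha$. Exchanging $x$ and $y$ gives the $2$-type
$\beta^{-1}$. The $2$-type of a pair of possibly equal nodes $v,w$ of a
tree is denoted $\tp(v,w)$; it decides every quantifier-free formula
about them.

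\subsection{Normal forms}

We use the usual renaming of subformulas, due to Scott
(see~\cite{GKV}).

\begin{lemma}\label{l:nf}
A sentence of \Cnav{} can be converted in polynomial time into a sentence
of the same logic, satisfiable over the same frames, of the form
\begin{equation}\label{e:nfC}
\forall x\forall y\,\chi\ \wedge\ \bigwedge_{i=1}^m
\forall x\,\bigl(P_i(x)\Leftrightarrow\exists^{\ge C_i}y\,\chi_i\bigr).
\end{equation}
The same holds for \FObin{} and the form
\begin{equation}\label{e:nfF}
\forall x\forall y\,\chi\ \wedge\ \bigwedge_{i=1}^m
\forall x\exists y\,\chi_i .
\end{equation}
Here $m\ge1$, the $P_i$ are unary symbols, and $\chi,\chi_i$ are
quantifier-free.
\end{lemma}

\begin{proof}
Express all quantifiers by $\exists^{\ge n}$ and negation. Up to
exchanging the variables, an innermost quantified subformula is
$\exists^{\ge C_i}y\,\chi_i$. Replace it by $P_i(x)$, with $P_i$ fresh,
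and add the defining conjunct shown in~\eqref{e:nfC}. Repeat until a
quantifier-free formula $\chi$ remains. Given the definitions, $\chi$ is
equivalent to the original sentence under every assignment, so we may
close it universally. For \FObin{} all $C_i$ are $1$, and each definition
is equivalent to
$\forall x\forall y(\chi_i\Rightarrow P_i(x))\wedge
\forall x\exists y(P_i(x)\Rightarrow\chi_i)$. This gives~\eqref{e:nfF}.
\end{proof}

\subsection{Counting systems}

Both logics will be translated into the following problem.

\begin{definition}
A \emph{counting system} $\cS$ consists of a finite set $\Sigma$ of
labels, a threshold $C\ge1$, sets
$E_0,\dots,E_m\subseteq\Sigma\times\Theta\times\Sigma$, and a set
$\Acc\subseteq\Sigma\times\{0,\dots,C\}^{m+1}$. Given a frame with a
labelling $\ell$ of its nodes by $\Sigma$, let $\#(v)$ be the vector with
entries
\[
\#_i(v)=\min\bigl(C,\ |\{w:(\ell(v),\pos(v,w),\ell(w))\in E_i\}|\bigr),
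\qquad 0\le i\le m .
\]
The labelled frame is a \emph{solution} of $\cS$ if
$(\ell(v),\#(v))\in\Acc$ for every node $v$. The \emph{size} of $\cS$ is
$\|\cS\|=|\Sigma|\cdot(C+1)^{m+1}$.
\end{definition}

The sets $E_i$ and $\Acc$ are given as tables, whose length is polynomial
in $\|\cS\|$.

\begin{proposition}\label{p:pspace}
Whether a counting system $\cS$ has a solution can be decided in space
polynomial in $\|\cS\|$.
\end{proposition}

The proof is in Section~\ref{s:count}, which does not depend on
Section~\ref{s:bin}.

\section{\FOt{} on trees with common binary relations}\label{s:bin}

This section derives the first of the two theorems from
Proposition~\ref{p:pspace}.

\begin{theorem}\label{t:bin}
Satisfiability of \FObin{} over finite trees is \ExpSpace-complete.
\end{theorem}

Fix a sentence $\phi$ of the form~\eqref{e:nfF}; all types are over its
signature. We first colour the models of $\phi$, then use the colours to
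describe a model by labels alone, and finally read this description as a
counting system.

\subsection{Colouring witnesses}

Let $D=\{0,\dots,2m^2\}$. A \emph{colour} consists of an element of $D$
and a set of at most $m$ pairs $(\beta,d)$, where $\beta$ is a $2$-type
and $d\in D$.

\begin{lemma}[Colouring lemma]\label{l:colour}
Suppose that each node $v$ of a tree is given a set $W(v)$ of at most $m$
nodes. Then the nodes can be given colours $c(v)$ such that
\[
w'\in W(v),\quad v'\in W(w),\quad c(v')=c(v),\quad c(w')=c(w)
\qquad\text{imply}\qquad \tp(w,v')=\tp(w',v).
\]
\end{lemma}

\begin{proof}
Join each node $v$ by an undirected edge to every node $z\ne v$ such that
$z\in W(u)$ for some $u\in W(v)$. Each $v$ creates at most $m^2$ edges,
so any $s\ge1$ nodes span at most $m^2s$ edges, and one of them has at
most $2m^2$ neighbours among them. Removing such a node and using
induction, we obtain a map $d$ from the nodes to $D$ that separates the
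ends of every edge. Put
\[
c(v)=\bigl(d(v),\ \{(\tp(v,z),d(z)):z\in W(v)\}\bigr).
\]
Let $v,w,v',w'$ be as in the statement. The pair $(\tp(w,v'),d(v'))$ is
listed in $c(w)=c(w')$. Hence some $z\in W(w')$ has
$\tp(w',z)=\tp(w,v')$ and $d(z)=d(v')=d(v)$. Since $w'\in W(v)$, the
choice of $d$ forces $z=v$.
\end{proof}

\subsection{Eliminating binary relations}

Call a $2$-type $\beta$ \emph{allowed} if both $\beta$ and $\beta^{-1}$
satisfy $\chi$. A \emph{request} is a pair $(\beta,\kappa)$ of an allowed
$2$-type and a colour. A \emph{label} is a triple consisting of a
$1$-type, a colour, and a set of at most $m$ requests such that each
$\chi_i$ is satisfied by the $2$-type of one of them.

Consider a frame in which each node $v$ carries a label
$(\alpha(v),c(v),Q(v))$. A node $w$ \emph{fits} the request
$(\beta,\kappa)$ of $v$ if $c(w)=\kappa$ and $\beta$ has the outline
$(\alpha(v),\pos(v,w),\alpha(w))$.

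\begin{definition}
The labelling is \emph{good} if for all nodes $v,w$, possibly equal:
\begin{itemize}\itemsep0pt
\item[\rm(G1)] $(\alpha(v),\pos(v,w),\alpha(w))$ is the outline of some
  allowed $2$-type;
\item[\rm(G2)] if $(\beta,c(w))\in Q(v)$ and $(\gamma,c(v))\in Q(w)$,
  then $\gamma=\beta^{-1}$;
\item[\rm(G3)] the requests in $Q(v)$ can be assigned pairwise distinct
  nodes that fit them.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:good}
Let $\alpha$ assign $1$-types to the nodes of a frame. Then $\phi$ has a
model with this frame and these $1$-types iff $\alpha$ extends to a good
labelling.
\end{lemma}

\begin{proof}
Given a model, let $W(v)$ consist of one witness of $v$ for each
$\chi_i$. Take $c$ from Lemma~\ref{l:colour} and put
$Q(v)=\{(\tp(v,w),c(w)):w\in W(v)\}$. All $2$-types in a model are
allowed, so we have defined labels, and (G1) holds. Each node of $W(v)$
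produces a single request of $v$ and fits it, which gives (G3). In (G2),
the two requests are produced by some $w'\in W(v)$ and $v'\in W(w)$ with
$c(w')=c(w)$ and $c(v')=c(v)$. By Lemma~\ref{l:colour},
$\gamma=\tp(w,v')=\tp(w',v)=\beta^{-1}$.

Conversely, take a good labelling. Give each node $v$ the $1$-type
$\alpha(v)$ and fix an assignment for it as in (G3). Whenever $w$ is
assigned to a request $(\beta,\kappa)$ of $v$, prescribe
$\tp(v,w)=\beta$, and thereby $\tp(w,v)=\beta^{-1}$. This agrees with the
frame and the $1$-types, because $w$ fits the request. A pair of nodes
receives at most one prescription from each of its members. If it
receives two, they come from requests $(\beta,c(w))\in Q(v)$ and
$(\gamma,c(v))\in Q(w)$, and they agree by (G2). Give each remaining pair
$\{v,w\}$, including those with $v=w$, an allowed $2$-type supplied by
(G1). Now all $2$-types are allowed and all requests are met, so $\phi$
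holds.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{t:bin}]
Call two requests \emph{similar} if they have the same colour and their
$2$-types have the same outline. Similar requests of $v$ are fitted by
the same nodes, and dissimilar ones by disjoint sets of nodes. So (G3)
says exactly that each $r\in Q(v)$ is fitted by at least as many nodes as
there are requests in $Q(v)$ similar to $r$.

Let $\Sigma$ be the set of labels, let $C=m$, and number the requests in
each label. Whether a pair $v,w$ violates (G1) or (G2) depends only on
the two labels and on $\pos(v,w)$; let $E_0$ be the set of violating
triples. Likewise, for $1\le i\le m$, let $E_i$ be the set of triples for
which $v$ has an $i$-th request and $w$ fits it. Put
$(a,(n_0,\dots,n_m))$ in $\Acc$ if $n_0=0$ and, whenever $a$ has an
$i$-th request, $n_i$ is at least the number of requests of $a$ similar
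to it.

The solutions of this system are the good labellings, so by
Lemma~\ref{l:good} it has a solution iff $\phi$ is satisfiable. A
$2$-type takes $O(|\phi|)$ bits, a colour $O(|\phi|^2)$ and a label
$O(|\phi|^3)$. Thus the system has exponential size, and its tables can
be filled in exponential time; for (G1) we try all $2$-types.
Proposition~\ref{p:pspace} gives the upper bound. The lower bound holds
already for \FOnav~\cite{Benaim}.
\end{proof}

\section{\Ct{} on trees}\label{s:count}

We now prove Proposition~\ref{p:pspace}, from which the theorem on
\Cnav{} follows at once. Fix a counting system $\cS$. We describe its
solutions as runs of a tree automaton, bound the depth of a smallest run,
and search for it.

\subsection{Multisets and runs}

In this section vectors over $\{0,\dots,C\}$ are added coordinatewise,
and all sums are truncated at $C$. The result does not depend on whether
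we truncate after each addition or only at the end. A \emph{multiset} is
a vector in $\{0,\dots,C\}^\Sigma$, and a label is identified with the
multiset containing just one copy of it. For a label $a$, a position
$\theta$ and a multiset $M$, let $\cnt{a}{\theta}{M}$ be the vector with
entries
\[
\cnt{a}{\theta}{M}_i=\sum_{b\,:\,(a,\theta,b)\in E_i}M(b),
\qquad 0\le i\le m .
\]
It is additive in $M$. If $v$ is labelled $a$, then a set of nodes in
position $\theta$, whose labels form the multiset $M$, contributes
exactly $\cnt{a}{\theta}{M}$ to $\#(v)$.

A \emph{state} is a tuple $q=(a,A,B,F,n)$, where $a\in\Sigma$, the
components $A,B,F$ are multisets, and $n\in\{0,\dots,C\}^{m+1}$. In the
\emph{intended} state of a node $v$ of a labelled frame, $a$ is the label
of $v$. The multisets $A$, $B$ and $F$ collect the labels of its
ancestors, of its descendants, and of all remaining nodes other than $v$
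(siblings included). The vector $n$ is the contribution of the
descendants to $\#(v)$.

\begin{definition}
Let $q=(a,A,B,F,n)$ and $q_j=(a_j,A_j,B_j,F_j,n_j)$, for $1\le j\le k$,
be states, where $k\ge0$. We call $(q;q_1,\dots,q_k)$ a \emph{transition}
if
\begin{equation}\tag{T1}
B=\sum_l(a_l+B_l),\qquad
n=\cnt{a}{\tchild}{{\textstyle\sum_l}a_l}
 +\cnt{a}{\tdesc}{{\textstyle\sum_l}B_l},
\end{equation}
and for every $j$
\begin{gather}
A_j=A+a,\qquad F_j=F+\sum_{l\ne j}(a_l+B_l),\tag{T2}\\
\begin{aligned}
\Bigl(a_j,\ \ n_j&+\cnt{a_j}{\tpar}{a}+\cnt{a_j}{\tanc}{A}\\
&+\sum_l\cnt{a_j}{\theta_{l-j}}{a_l}
 +\cnt{a_j}{\tfree}{F+{\textstyle\sum_{l\ne j}}B_l}\Bigr)\in\Acc .
\end{aligned}\tag{T3}
\end{gather}
The state $q$ is \emph{initial} if $A=F=0$ and
$(a,\ n+\cnt{a}{\theta_0}{a})\in\Acc$. A \emph{run} is a frame with a
state at each node, such that the state of the root is initial, and the
state of every node forms a transition with the states of its children,
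listed from left to right.
\end{definition}

\begin{lemma}\label{l:run}
The system $\cS$ has a solution iff it has a run.
\end{lemma}

\begin{proof}
Fix a labelled frame. Read from the leaves upwards, (T1) determines $B$
and $n$ at all nodes. Read downwards from $A=F=0$ at the root, (T2) then
determines $A$ and $F$. The intended states satisfy these equations, so
they are the only states with the given labels that do.

With the intended states, the vector in (T3) is $\#(v)$, where $v$ is the
$j$-th child. Indeed, its five terms count the descendants of $v$, its
parent, its other ancestors, its siblings together with $v$ itself, and
the nodes in free position. The last group consists of the nodes
recorded in the parent's $F$ and the descendants of the siblings of $v$.
Similarly, the vector in the definition of an initial state is $\#(v)$
for the root $v$. Hence the labelling extends to a run iff it is a
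solution.
\end{proof}

\subsection{Short paths}

\begin{lemma}\label{l:short}
If $\cS$ has a run, then it has one in which every downward path has at
most $H=(3C|\Sigma|+1)\cdot\|\cS\|$ nodes.
\end{lemma}

\begin{proof}
Take a run with the fewest nodes. No state occurs twice on a downward
path. Otherwise we could replace the subtree at the upper occurrence by
the subtree at the lower one, which keeps the state of the root and uses
only transitions already present.

By (T1) and (T2), along a downward path the entries of $A$ and $F$ never
decrease and the entries of $B$ never increase. So the triple $(A,B,F)$
changes at most $3C|\Sigma|$ times. While it is constant, the state is
determined by the pair $(a,n)$, which has $\|\cS\|$ possible values.
\end{proof}

\subsection{Algorithm}

The degree of a run need not be bounded, because a transition can be
checked while looking at five consecutive children at a time. Extend
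each $q_j$ to a \emph{record} $(q_j,X_j,Y_j)$, where $X_j$ and $Y_j$ are
pairs of multisets. For $j<1$ and $j>k$ the record is \emph{blank}, with
all components zero. The equations
\begin{equation}\tag{T4}
X_j=X_{j-1}+(a_j,B_j),\qquad Y_j=(a_j,B_j)+Y_{j+1}
\qquad(1\le j\le k)
\end{equation}
hold iff $X_j=\sum_{l\le j}(a_l,B_l)$ and $Y_j=\sum_{l\ge j}(a_l,B_l)$
for all $1\le j\le k$. In that case the sums over $l\ne j$ in (T2) and
(T3) can be read from $X_{j-1}+Y_{j+1}$. By additivity, the terms
$\cnt{a_j}{\theta_{l-j}}{a_l}$ with $l\le j-2$ can be summed using
$X_{j-2}$, and those with $l\ge j+2$ using $Y_{j+2}$. Thus (T2)--(T4) for
the index $j$ become a \emph{local test} on $q$ and the records
$j-2,\dots,j+2$. Condition (T1) needs only $q$ and $X_k$.

Each call of the following nondeterministic procedure keeps its own
window of five records. To \emph{shift in} a record means to append it on
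the right, drop the leftmost record, and reject if the middle record is
now non-blank and fails the local test.

\begin{algorithm}[H]
\caption{\emph{expand}$(q,h)$}
\begin{algorithmic}[1]
\STATE \textbf{if} $h=0$ \textbf{then reject}
\STATE fill the window with blank records
\WHILE{we \textbf{guess} that there is another child}
  \STATE \textbf{guess} a record $(q',X,Y)$ and shift it in
  \STATE \emph{expand}$(q',h-1)$
\ENDWHILE
\STATE shift in two blank records
\STATE \textbf{if} (T1) fails, with $X_k$ read from the middle record,
  \textbf{then reject else return}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Proposition~\ref{p:pspace}]
Guess an initial state $q$, call \emph{expand}$(q,H)$, and accept if the
call returns. Every guessed record passes through the middle of its
window. So the tests of one call can be passed exactly when the guessed
states form a transition with $q$. By induction on $h$, the call
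\emph{expand}$(q,h)$ can return iff there is a finite tree of transitions
with $q$ at the root and at most $h$ nodes on each downward path. By
Lemmas~\ref{l:run} and~\ref{l:short}, the algorithm can accept iff $\cS$
has a solution.

At most $H+1$ calls are active at a time, and each stores only $q$, $h$
and five records. A record takes $O((|\Sigma|+m)\log(C+1))$ bits, so the
space used is polynomial in $\|\cS\|$. Savitch's theorem removes the
nondeterminism.
\end{proof}

\begin{theorem}\label{t:count}
Satisfiability of \Cnav{} over finite trees is \ExpSpace-complete.
\end{theorem}

\begin{proof}
Let $\phi$ have the form~\eqref{e:nfC}. As there are no common symbols, a
$2$-type is just its outline. Let $\Sigma$ be the set of $1$-types and
$C=\max(1,C_1,\dots,C_m)$. Let $E_0$ consist of the $2$-types violating
$\chi$, and $E_i$ of those satisfying $\chi_i$, for $1\le i\le m$. Put
$(\alpha,(n_0,\dots,n_m))$ in $\Acc$ if $n_0=0$ and, for each $i\ge1$,
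the atom $P_i(x)$ is true in $\alpha$ exactly when $n_i\ge C_i$. The
solutions of this system are the models of $\phi$. Its size
$|\Sigma|(C+1)^{m+1}$ is exponential in $|\phi|$, also with the $C_i$ in
binary, and it can be computed in exponential time.
Proposition~\ref{p:pspace} gives the upper bound, and the lower bound is
again that of \FOnav~\cite{Benaim}.
\end{proof}

\section{Using both extensions together}

Satisfiability with both counting quantifiers and common binary symbols
is at least as hard as non-emptiness of vector addition tree
automata~\cite{BCK}. Our reduction does not apply to that logic, since
Lemma~\ref{l:good} gives no control over how many nodes choose a given
node. It does allow the two extensions to interact through unary
symbols.

\begin{corollary}
Satisfiability over finite trees of conjunctions $\phi\wedge\psi$, where
$\phi$ is a sentence of \FObin{} and $\psi$ is a sentence of \Cnav, is
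\ExpSpace-complete.
\end{corollary}

\begin{proof}
Normalize $\phi$ and $\psi$ with disjoint sets of fresh symbols, and
build the system of Section~\ref{s:bin} for $\phi$ over the joint
signature. Add the counters and acceptance conditions for $\psi$ from the
proof of Theorem~\ref{t:count}, evaluated on the $1$-types in the labels,
and use the larger of the two thresholds. Lemma~\ref{l:good} preserves
the frame and the $1$-types, which determine the truth of $\psi$. So the
system has a solution iff $\phi\wedge\psi$ is satisfiable. Its size is
still exponential, and Proposition~\ref{p:pspace} applies. Hardness
follows from Theorem~\ref{t:bin}.
\end{proof}

\end{document}
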